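\documentclass[12pt,reqno]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\title[Parabolic flag Hilbert schemes and Macdonald polynomials]{Fixed points of parabolic flag Hilbert schemes via finite-rank Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm-main}{Main Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
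\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PFH}{\mathrm{PFH}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\begin{abstract}
Carlsson--Gorsky--Mellit identified the localized equivariant $K$-theory of the parabolic flag Hilbert schemes with the polynomial representation of the algebra $\B_{t,q}$. Goodberry--Orr conjectured, and Bechtloff Weising--Orr proved, that the normalized fixed point classes correspond to the modified partially symmetric Macdonald functions $\tH_{(\la|\ga)}$. We give a short proof of this theorem from the classical theory of nonsymmetric Macdonald polynomials in finitely many variables. Once the twist in the definition of $\tH_{(\la|\ga)}$ is undone, the operator $\dd_+$ splits one variable off the symmetric alphabet, and the operators $\zz_i$ become Cherednik operators when that alphabet is set to zero. These two facts determine the image of each fixed point class up to a scalar, and one evaluation determines the scalar.
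\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{CGM}, Carlsson, Gorsky and Mellit constructed an isomorphism
\begin{equation}\label{E:Phi}
\bigoplus_{k\ge 0}\bigoplus_{n\ge k}K_\T(\PFH_{n,n-k})_{\mathrm{loc}}\overset{\Phi}{\longrightarrow}\bigoplus_{k\ge 0}\Lambda\otimes\K[y_1,\dotsc,y_k]
\end{equation}
of modules for $\B_{t,q}$, a variant of the Carlsson--Mellit algebra \cite{CM}. The left side is the localized torus-equivariant $K$-theory of the parabolic flag Hilbert schemes, and $\Lambda$ is the ring of symmetric functions over $\K=\Q(q,t)$. For $k=0$ the normalized fixed point classes are sent to the modified Macdonald functions. For general $k$, Goodberry and Orr \cite{GO} conjectured that they are sent to modified forms $\tH_{(\la|\ga)}$ of the partially symmetric Macdonald functions of Goodberry \cite{G} and Lapointe \cite{L}.

The conjecture was proved by Bechtloff Weising and Orr \cite{BWO}. They use an identity of Concha--Lapointe \cite{CL} to match $\tH_{(\la|\ga)}$ with an eigenfunction \cite{BW1} of the limit Cherednik operators of Ion--Wu \cite{IW}. These operators do not separate the eigenfunctions, so they adjoin the $\Delta$-operators of \cite{GGS,BW2}. They then fix the scalars by an induction which compares the actions of $\dd_-$ and $\TT_i$ on the two bases. This is the only earlier proof that we know of. The recent formula of Cho and Oh \cite{CO} expresses the fixed point classes through weighted Dyck paths, and relies on \cite{BWO} for the passage to $\tH_{(\la|\ga)}$.

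The purpose of this paper is to give a simpler proof. It uses none of the tools just listed, and it does not need the matrix coefficients of $\TT_i$ or $\dd_+$ in the fixed point basis. Its inputs are the theorem of \cite{CGM}, which is also the starting point of \cite{BWO}, and the eigenvalue equations and Knop--Sahi recurrence for nonsymmetric Macdonald polynomials.

Some ideas come from earlier work. We follow \cite{BWO} in proving proportionality first, by means of eigenvalues, and in using $\dd_-$ to relate the normalization to the case $k=0$. The link between the $\zz_i$ and Cherednik operators is due to Ion--Wu \cite{IW}, and Bechtloff Weising \cite{BW3} deduced a finite-rank version from their work. We need only the simplest instance, equation \eqref{E:z-at-0}, which can be read off directly. The conjugation by $\TT_{w_0}$ in Proposition~\ref{P:z} is the familiar mechanism behind the symmetry $(q,t)\mapsto(q^{-1},t^{-1})$ of nonsymmetric Macdonald polynomials. Lemma~\ref{L:eval} is Cherednik's evaluation formula \cite{Ch}, and \eqref{E:P-eval} is a limiting case of the evaluation in \cite{CL}; we prove both in our conventions. The step that shortens the argument is the use of $\dd_+^m$ to reduce the identification to the specialization $X=0$.

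\section{Definitions and Conventions}

We keep the conventions of \cite{GO,BWO}, in which $q$ and $t$ are interchanged relative to \cite{CGM}.

\subsection{Basic notation}

Let $\Y$ be the set of partitions. For $\la\in\Y$ we write $\ell(\la)$ for its length, $\la'$ for its transpose, $m_i(\la)$ for the multiplicity of $i$, and $n(\la)=\sum_i(i-1)\la_i$. For $\nu\in\Z_{\ge0}^N$, let $|\nu|$ be the sum of its entries and $\sort(\nu)$ its weakly decreasing rearrangement. The boxes of $\nu$ are the pairs $\square=(i,j)$ with $1\le j\le\nu_i$, so that $\nu_i$ is the height of column $i$. Their legs and arms are
\begin{align*}
\ell_\nu(\square)&=\nu_i-j,\\
a_\nu(\square)&=\#\{r<i\mid j\le\nu_r\le\nu_i\}+\#\{r>i\mid j-1\le\nu_r<\nu_i\},\\
\ta_\nu(\square)&=\#\{r<i\mid j\le\nu_r\le\nu_i\}+\#\{r>i\mid j\le\nu_r<\nu_i\}.
\end{align*}

Let $V_k=\Lambda\otimes\K[y_1,\dotsc,y_k]$, graded by total degree. Its elements are written plethystically as $f(X|y_1,\dotsc,y_k)$, and $\Omega(X)=\sum_{r\ge0}h_r(X)$. A star denotes the substitution $t\mapsto t^{-1}$ in coefficients. For $m\ge0$ define
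$$\res_m:V_k\to\K[y_1,\dotsc,y_{m+k}],\qquad \res_m f=f(y_1+\dotsm+y_m\,|\,y_{m+1},\dotsc,y_{m+k}).$$
This map is injective in degrees at most $m$. In particular, $\res_0$ is the specialization $X=0$.

\subsection{Demazure-Lusztig operators}

Let $s_i$ interchange $y_i$ and $y_{i+1}$, and put
$$\TT_if=\frac{(t-1)y_if+(y_{i+1}-ty_i)s_if}{y_{i+1}-y_i},\qquad
T_if=\frac{(t-1)y_{i+1}f+(y_{i+1}-ty_i)s_if}{y_{i+1}-y_i}.$$
Then $T_i=t\TT_i^{-1}$ and $(T_i-t)(T_i+1)=0$. Both families satisfy the braid relations, so $T_v$ and $\TT_v$ are defined for any permutation $v$. We write $w_0=w_0^{(k)}$ for the longest element of $\fS_k$.

The symmetrizer $P_m^+=\sum_{v\in\fS_m}T_v$ satisfies $P_m^+T_i=tP_m^+$ for $i<m$. On polynomials symmetric in $y_1,\dotsc,y_m$ it is multiplication by $[m]_t!=\prod_{r=1}^m\frac{1-t^r}{1-t}$.

\subsection{Macdonald polynomials}

On $\K[y_1,\dotsc,y_N]$, let $\pi f=f(y_2,\dotsc,y_N,q^{-1}y_1)$ and define the Cherednik operators by
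\begin{equation}\label{E:Y}
Y_N=\pi^{-1}\TT_1^{-1}\dotsm\TT_{N-1}^{-1},\qquad Y_i=t^{-1}\TT_iY_{i+1}\TT_i\quad(1\le i<N).
\end{equation}
Let $E_\nu$, for $\nu\in\Z_{\ge0}^N$, be the nonsymmetric Macdonald polynomials in the conventions of \cite{HHL}. The following facts are classical.

\begin{thm}[Cherednik, Knop, Sahi; see {\cite{Ch} and \cite[\S2]{HHL}}]\label{T:E}
The $E_\nu$ form a basis of $\K[y_1,\dotsc,y_N]$, with $E_\nu$ homogeneous of degree $|\nu|$ and $E_{(0,\dotsc,0)}=1$. They satisfy
\begin{align}
Y_iE_\nu&=q^{\nu_i}t^{-\#\{r\,\mid\,\nu_r>\nu_i\}-\#\{r>i\,\mid\,\nu_r=\nu_i\}}E_\nu,\label{E:eigen}\\
E_{s_i\nu}&=\Big(T_i+\frac{1-t}{1-q^{\ell_\nu(\square)+1}t^{a_\nu(\square)}}\Big)E_\nu\qquad\text{if }\nu_i>\nu_{i+1},\ \square=(i,\nu_{i+1}+1),\label{E:swap}\\
E_{\hat\nu}&=q^{\nu_N}y_1\,\pi E_\nu\qquad\text{where }\hat\nu=(\nu_N+1,\nu_1,\dotsc,\nu_{N-1}).\label{E:shift}
\end{align}
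\end{thm}

\begin{defn}[\cite{G,L}]\label{D:J}
Let $\la\in\Y$ and $\ga\in\Z_{\ge0}^k$. The \textbf{partially symmetric Macdonald function} $P_{(\la|\ga)}\in V_k$ is the homogeneous element of degree $|\la|+|\ga|$ such that
\begin{equation}\label{E:P}
\res_mP_{(\la|\ga)}=\frac{P_m^+E_{(\la,0^{m-\ell(\la)},\ga)}}{[m-\ell(\la)]_t!\,\prod_{i\ge1}[m_i(\la)]_t!}\qquad\text{for all }m\ge\ell(\la).
\end{equation}
Its \textbf{integral form} is $J_{(\la|\ga)}=j_{(\la|\ga)}P_{(\la|\ga)}$, where
$$j_{(\la|\ga)}=\prod_{\square\in\la_-}\big(1-q^{\ell_\eta(\square)}t^{\ta_\eta(\square)+1}\big)\prod_{\square\in\ga}\big(1-q^{\ell_\eta(\square)+1}t^{a_\eta(\square)+1}\big).$$
Here $\la_-$ is the weakly increasing rearrangement of $\la$, and all boxes are regarded as boxes of $\eta=(\la_-,\ga)$.
\end{defn}

\subsection{Polynomial representation}

The algebra $\B_{t,q}$ is generated by elements $\TT_i,\zz_i,\dd_+,\dd_-$ together with idempotents. It acts on $V_\bullet=\bigoplus_kV_k$ as follows \cite{CGM}. The $\TT_i$ are the operators above, and for $f\in V_k$,
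\begin{align}
\dd_+f&=\TT_1\dotsm\TT_k\,f(X+(t-1)y_{k+1}\,|\,y_1,\dotsc,y_k),\label{E:d+}\\
\dd_-f&=-f(X-(t-1)u\,|\,y_1,\dotsc,y_{k-1},u)\,\Omega(-X/u)\big|_{u^{-1}},\label{E:d-}\\
\zz_kf&=\TT_{k-1}\dotsm\TT_1\Big(f(X+(t-1)(qy_1-u)\,|\,y_2,\dotsc,y_k,u)\,\Omega((qy_1-X)/u)\big|_{u^0}\Big),\label{E:zk}\\
\zz_if&=t\,\TT_i^{-1}\zz_{i+1}\TT_i^{-1}f\qquad(1\le i<k),\label{E:zi}
\end{align}
where $|_{u^r}$ extracts the coefficient of $u^r$.

\begin{rem}
Formula \eqref{E:zk} is printed in \cite{CGM} with a sign error, as noted in \cite{BWO}, so we recall where it comes from. By definition $(t^{-1}-1)\zz_k=\TT_{k-1}\dotsm\TT_1[\dd_+^*,\dd_-]$, where $\dd_+^*f=-(qty_1)^{-1}f(X+(t-1)qy_1|y_2,\dotsc,y_{k+1})$. Now $\dd_-\dd_+^*f$ is the coefficient of $u^{-1}$ in
$$(qty_1)^{-1}f(X+(t-1)(qy_1-u)\,|\,y_2,\dotsc,y_k,u)\,\Omega(-X/u),$$
and $\dd_+^*\dd_-f$ is the same with the extra factor $\Omega((1-t)qy_1/u)=1+(1-t)\frac{qy_1}{u}\Omega(qy_1/u)$. Subtracting gives \eqref{E:zk}.
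\end{rem}

\subsection{Geometric representation}

The variety $\PFH_{n,n-k}$ parametrizes flags of ideals $I_n\subset\dotsm\subset I_{n-k}\subset\C[x,y]$ with $I_s$ of codimension $s$ and $yI_{n-k}\subset I_n$. Give the box in row $r\ge0$ and column $c\ge0$ of a Young diagram the weight $q^rt^c$. The fixed points $I_{\mu,w}$ of $\T=(\C^\times)^2$ are indexed by a partition $\mu$ of $n$ and the weights $w=(w_1,\dotsc,w_k)$ of $k$ \emph{marked} boxes. These boxes lie in distinct columns, and removing them in the given order leaves a partition at each step. The classes
$$H_{\mu,w}=(-1)^{|\mu|}q^{n(\mu)}t^{n(\mu')}[I_{\mu,w}]$$
form a basis of the left side of \eqref{E:Phi}, which we denote by $U_\bullet$.

There is a bijection $\phi(\mu,w)=(\la|\ga)$ from the fixed points of $\PFH_{n,n-k}$ to the pairs in $\Y\times\Z_{\ge0}^k$ with $|\la|+|\ga|=n-k$ \cite{CGM,GO}. The $i$-th marked box is the top of a column of height $\ga_i+1$, and $\la$ lists the heights of the unmarked columns. In particular, $w_i\in q^{\ga_i}t^{\Z}$.

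\begin{thm}[Carlsson--Gorsky--Mellit \cite{CGM}]\label{T:CGM}
The algebra $\B_{t,q}$ acts on $U_\bullet$ with
\begin{equation}\label{E:geom}
\zz_iH_{\mu,w}=w_iH_{\mu,w},\qquad \dd_-H_{\mu,wx}=H_{\mu,w},\qquad \dd_+H_{\mu,w}=\sum_{(\mu^+,xw)}A_x\,H_{\mu^+,xw}.
\end{equation}
The sum is over the fixed points for which $\mu^+$ is $\mu$ with a box of weight $x$ added, and the $A_x\in\K$ are explicit scalars depending on $(\mu,w)$. There is a unique $\B_{t,q}$-module isomorphism $\Phi:U_\bullet\to V_\bullet$ with $\Phi(H_{\varnothing,\varnothing})=1$. It maps $K_\T(\PFH_{n,n-k})_{\mathrm{loc}}$ onto the degree $n-k$ part of $V_k$, and each $\Phi(H_{\mu,\varnothing})$ is a modified Macdonald symmetric function.
\end{thm}

Of the last assertion we use only the normalization: a modified Macdonald function of degree $n$ contains the Schur function $s_{(n)}$ with coefficient $1$, so its value at $X=1$ is $1$.

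\section{Statement and Proof Strategy}

\begin{defn}[Goodberry--Orr \cite{GO}]\label{D:tH}
For $\la\in\Y$ and $\ga\in\Z_{\ge0}^k$, the \textbf{modified partially symmetric Macdonald function} is
$$\tH_{(\la|\ga)}=t^{n(\sort(\la,\ga))+|\la|+|\ga|}\left(t^{-\ell(w_0)}w_0T_{w_0}J_{(\la|\ga)}\Big(\frac{X}{t^{-1}-1}\,\Big|\,y\Big)\right)^*,$$
where $w_0$ and $T_{w_0}$ act on $y_1,\dotsc,y_k$.
\end{defn}

\begin{thm-main}[Bechtloff Weising--Orr \cite{BWO}; Theorem~\ref{T:main} below]
If $\phi(\mu,w)=(\la|\ga)$, then $\Phi(H_{\mu,w})=\tH_{(\la|\ga)}$.
\end{thm-main}

Our proof has three steps.
\begin{itemize}
\item In Section~\ref{S:op} we view Definition~\ref{D:tH} as a change of coordinates $\Theta$ on $V_\bullet$. In the new coordinates $\dd_+$ is the substitution $X\mapsto X+y_1$, and $\zz_i$ reduces to $Y_i$ at $X=0$.
\item In Section~\ref{S:bases} we deduce that at $X=0$ each fixed point class becomes a multiple of a single $E_\nu$. Applying this after $\dd_+^m$ restricts the class to $m$ symmetric variables, and shows that it is a multiple of $P_{(\la|\ga)}$.
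\item In Section~\ref{S:scalars} we check that $\Phi(H_{\mu,w})$ and $\tH_{(\la|\ga)}$ both take the value $1$ at $X=1$, $y=0$.
\end{itemize}

\section{Aligning Operators}\label{S:op}

\begin{defn}
Define $\iota,\Theta:V_k\to V_k$ by
$$\iota f=f^*\Big(\frac{X}{t-1}\,\Big|\,y_k,\dotsc,y_1\Big),\qquad \Theta=\TT_{w_0}\,\iota.$$
\end{defn}

Both maps are degree-preserving bijections, and they are semilinear: $\Theta(cf)=c^*\Theta(f)$ for $c\in\K$. They preserve $\K[y_1,\dotsc,y_k]$ and commute with $\res_0$. Inverting $t$ and reversing the variables in the formula for $\TT_i^{-1}=t^{-1}T_i$ gives the formula for $\TT_{k-i}$. Since $\TT_i\TT_{w_0}=\TT_{w_0}\TT_{k-i}$, we have
\begin{equation}\label{E:iota-T}
\iota\,\TT_i^{-1}=\TT_{k-i}\,\iota,\qquad \Theta\,\TT_i^{-1}=\TT_i\,\Theta.
\end{equation}
The first identity gives $\iota\circ t^{-\ell(w_0)}T_{w_0}=\iota\,\TT_{w_0}^{-1}=\Theta$, so Definition~\ref{D:tH} reads
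\begin{equation}\label{E:tH}
\tH_{(\la|\ga)}=t^{n(\sort(\la,\ga))+|\la|+|\ga|}\,\Theta J_{(\la|\ga)}.
\end{equation}

\begin{prop}\label{P:d+}
For $f\in V_k$ we have $\Theta^{-1}\dd_+\Theta f=f(X+y_1\,|\,y_2,\dotsc,y_{k+1})$. Consequently
\begin{equation}\label{E:res}
\res_mf=\res_0\big(\Theta^{-1}\dd_+^m\Theta f\big)\qquad\text{for all }m\ge0.
\end{equation}
\end{prop}
\begin{proof}
The substitution $X\mapsto X+(t-1)y_{k+1}$ commutes with $\TT_{w_0^{(k)}}$, and $\TT_1\dotsm\TT_k\TT_{w_0^{(k)}}=\TT_{w_0^{(k+1)}}$. Hence by \eqref{E:d+},
$$\dd_+\Theta f=\TT_{w_0^{(k+1)}}\,f^*\Big(\frac{X}{t-1}+y_{k+1}\,\Big|\,y_k,\dotsc,y_1\Big)=\Theta\big(f(X+y_1\,|\,y_2,\dotsc,y_{k+1})\big).$$
Iterating $m$ times and setting $X=0$ gives \eqref{E:res}.
\end{proof}

\begin{prop}\label{P:z}
For $f\in V_k$ and $1\le i\le k$ we have $\res_0(\Theta^{-1}\zz_i\Theta f)=Y_i\,\res_0f$.
\end{prop}
\begin{proof}
Let $\omega g=g(y_2,\dotsc,y_k,qy_1)$ for $g\in\K[y_1,\dotsc,y_k]$. For any polynomial $R(u)$, the coefficient of $u^0$ in $R(u)\Omega(qy_1/u)$ is $R(qy_1)$. So at $X=0$ the coefficient extraction in \eqref{E:zk} sets $u=qy_1$, and the alphabet $(t-1)(qy_1-u)$ disappears. Thus
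\begin{equation}\label{E:z-at-0}
\res_0\,\zz_k=\TT_{k-1}\dotsm\TT_1\,\omega\,\res_0 .
\end{equation}
Let $v$ and $v'$ be the longest elements of $\langle s_1,\dotsc,s_{k-2}\rangle$ and $\langle s_2,\dotsc,s_{k-1}\rangle$. Then
$$\TT_{w_0}=\TT_v\,\TT_{k-1}\dotsm\TT_1=\TT_{k-1}\dotsm\TT_1\,\TT_{v'},\qquad \omega\TT_v=\TT_{v'}\omega,\qquad \omega\iota=\iota\pi^{-1},$$
where the last identity is checked on the variables $y_j$. Together with \eqref{E:iota-T}, these give
$$\TT_{k-1}\dotsm\TT_1\,\omega\,\TT_{w_0}\iota=\TT_{w_0}\,\omega\,\TT_{k-1}\dotsm\TT_1\,\iota=\TT_{w_0}\iota\,\pi^{-1}\TT_1^{-1}\dotsm\TT_{k-1}^{-1}=\Theta Y_k.$$
This proves the case $i=k$. By \eqref{E:iota-T} and semilinearity, conjugation by $\Theta$ turns the recursion \eqref{E:zi} into the recursion \eqref{E:Y}, and the remaining cases follow.
\end{proof}

\section{Aligning Bases}\label{S:bases}

For $\phi(\mu,w)=(\la|\ga)$, set
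$$F_{(\la|\ga)}=\Theta^{-1}\Phi(H_{\mu,w})\in V_k.$$
By Theorem~\ref{T:CGM}, this element is homogeneous of degree $|\la|+|\ga|$.

\begin{lem}\label{L:X=0}
Let $k\ge1$. Then $\res_0F_{(\la|\ga)}\in\K E_\ga$, and $\res_0F_{(\la|\ga)}=0$ if $\la\ne\varnothing$.
\end{lem}
\begin{proof}
Put $g=\res_0F_{(\la|\ga)}$. By \eqref{E:geom} and Proposition~\ref{P:z} we have $Y_ig=w_i^*g$, where $w_i^*\in q^{\ga_i}t^\Z$. Expand $g$ in the basis $E_\nu$. Comparing powers of $q$ with \eqref{E:eigen} shows that only $\nu=\ga$ can occur. As $E_\ga$ has degree $|\ga|$ and $g$ has degree $|\la|+|\ga|$, we get $g=0$ unless $\la=\varnothing$.
\end{proof}

\begin{prop}\label{P:prop}
For all $\la\in\Y$ and $\ga\in\Z_{\ge0}^k$, we have $F_{(\la|\ga)}\in\K P_{(\la|\ga)}$.
\end{prop}
\begin{proof}
In each term of $\dd_+H_{\mu,w}$ in \eqref{E:geom}, the new box sits on a column of $\mu$ of some height $a\ge0$. That column is unmarked, because marked boxes lie in distinct columns. Hence
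\begin{equation}\label{E:move}
\phi(\mu^+,xw)=(\la\setminus a\,|\,a,\ga),
\end{equation}
where either $a$ is a part of $\la$ and $\la\setminus a$ is $\la$ with one such part deleted, or $a=0$ and $\la\setminus a=\la$.

Fix $m>|\la|+|\ga|$ and pad $\la$ with zeros to length $m$. By \eqref{E:move}, the element $\Theta^{-1}\dd_+^m\Theta F_{(\la|\ga)}$ is a linear combination of elements $F_{(\kappa|\alpha,\ga)}$, where $\alpha\in\Z_{\ge0}^m$ and the nonzero entries of $\kappa$ and $\alpha$ together are those of $\la$. Now apply $\res_0$. By Lemma~\ref{L:X=0} only the terms with $\kappa=\varnothing$ survive, and \eqref{E:res} gives
$$\res_mF_{(\la|\ga)}\in\sum_{\alpha\in\fS_m\la}\K\,E_{(\alpha,\ga)}.$$

Apply $P_m^+$ to this relation. The left side is symmetric in $y_1,\dotsc,y_m$, so it is multiplied by $[m]_t!\ne0$. Each $\alpha\in\fS_m\la$ is reached from $\la$ by swaps of the kind appearing in \eqref{E:swap}, and $P_m^+T_i=tP_m^+$ for $i<m$. So each $P_m^+E_{(\alpha,\ga)}$ is a multiple of $P_m^+E_{(\la,\ga)}$. By \eqref{E:P} it follows that $\res_mF_{(\la|\ga)}\in\K\,\res_mP_{(\la|\ga)}$. Finally, $\res_m$ is injective in degree $|\la|+|\ga|$.
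\end{proof}

\section{Aligning Scalars and Main Theorem}\label{S:scalars}

Define $\eps:V_\bullet\to\K$ by $\eps(f)=f(1\,|\,0,\dotsc,0)$.

\begin{lem}\label{L:eps-geom}
For every fixed point, $\eps(\Phi(H_{\mu,w}))=1$.
\end{lem}
\begin{proof}
Let $f\in V_k$ with $k\ge1$, and put $R(u)=f(1-(t-1)u\,|\,0,\dotsc,0,u)\in\K[u]$. Since $\Omega(-1/u)=1-u^{-1}$, formula \eqref{E:d-} gives
$$\eps(\dd_-f)=-R(u)(1-u^{-1})\big|_{u^{-1}}=R(0)=\eps(f).$$
By \eqref{E:geom} we have $\dd_-^kH_{\mu,w}=H_{\mu,\varnothing}$. Therefore $\eps(\Phi(H_{\mu,w}))=\eps(\Phi(H_{\mu,\varnothing}))=1$.
\end{proof}

To compute $\eps(\tH_{(\la|\ga)})$ we use the point $\tau=(1,t,\dotsc,t^{N-1})$. The definition of $T_i$ shows that
\begin{equation}\label{E:tau}
(T_ig)(\tau)=t\,g(\tau)\qquad\text{for all }g\in\K[y_1,\dotsc,y_N].
\end{equation}
For $\nu\in\Z_{\ge0}^N$, let $D_\nu=\prod_{\square\in\nu}(1-q^{\ell_\nu(\square)+1}t^{a_\nu(\square)+1})$. The next formula is classical, and we include its proof to fix the conventions.

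\begin{lem}[Cherednik \cite{Ch}]\label{L:eval}
If $\nu\in\Z_{\ge0}^N$ and $\rho=\sort(\nu)$, then
$$D_\nu\,E_\nu(\tau)=t^{n(\rho)}\prod_{i=1}^N\prod_{j=1}^{\rho_i}(1-q^jt^{N+1-i}).$$
\end{lem}
\begin{proof}
Both sides equal $1$ at $\nu=0$, so it suffices to follow them through \eqref{E:swap} and \eqref{E:shift}. In \eqref{E:swap}, put $\xi=q^{\ell_\nu(\square)+1}t^{a_\nu(\square)}$. By \eqref{E:tau}, $E_{s_i\nu}(\tau)=\frac{1-t\xi}{1-\xi}E_\nu(\tau)$. Swapping the two columns lowers the arm of $\square$ by one and preserves all other arms and legs, so $D_{s_i\nu}=\frac{1-\xi}{1-t\xi}D_\nu$. Thus neither side changes.

In \eqref{E:shift}, put $c=\#\{r\mid\nu_r>\nu_N\}$. The case $i=N$ of \eqref{E:eigen} says that $q^{\nu_N}\pi E_\nu=t^c\,\TT_1^{-1}\dotsm\TT_{N-1}^{-1}E_\nu$, so $E_{\hat\nu}(\tau)=t^cE_\nu(\tau)$ by \eqref{E:tau}. The map sending $(i,j)$ to $(i+1,j)$ for $i<N$, and $(N,j)$ to $(1,j+1)$, preserves arms and legs. The remaining box $(1,1)$ of $\hat\nu$ has leg $\nu_N$ and arm $N-1-c$. So the left side is multiplied by $t^c(1-q^{\nu_N+1}t^{N-c})$. The same is true of the right side, because $\rho_{c+1}$ increases from $\nu_N$ to $\nu_N+1$.
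\end{proof}

\begin{prop}\label{P:eps-alg}
For all $\la\in\Y$ and $\ga\in\Z_{\ge0}^k$, we have $\eps(\tH_{(\la|\ga)})=1$.
\end{prop}
\begin{proof}
We have $\eps\TT_i=\eps$, since $\TT_i$ preserves the degree in $y$ and fixes $\Lambda$. So for $f$ homogeneous of degree $d$,
$$\eps(\Theta f)=\eps(\iota f)=\Big(f\big(\tfrac{t}{1-t}\,\big|\,0\big)\Big)^*=t^{-d}\Big(f\big(\tfrac{1}{1-t}\,\big|\,0\big)\Big)^*.$$
In view of \eqref{E:tH}, we must show that
\begin{equation}\label{E:P-eval}
P_{(\la|\ga)}\big(\tfrac1{1-t}\,\big|\,0\big)=t^{n(\sort(\la,\ga))}\big/j_{(\la|\ga)}.
\end{equation}
Let $\nu=(\la,0^{m-\ell(\la)},\ga)$, $N=m+k$, and $b_\la=\prod_{i\ge1}\prod_{p=1}^{m_i(\la)}(1-t^p)$. Evaluating \eqref{E:P} at $\tau$ by means of \eqref{E:tau} gives
$$P_{(\la|\ga)}\big(\tfrac{1-t^m}{1-t}\,\big|\,t^m,\dotsc,t^{N-1}\big)=\frac{\prod_{r=m-\ell(\la)+1}^m(1-t^r)}{b_\la D_\nu}\cdot D_\nu E_\nu(\tau).$$
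Let $m\to\infty$ in $\Q(q)((t))$. The left side tends to the left side of \eqref{E:P-eval}. The product over $r$ tends to $1$, and $D_\nu E_\nu(\tau)$ tends to $t^{n(\sort(\la,\ga))}$ by Lemma~\ref{L:eval}. It remains to see that $b_\la D_\nu$ tends to $j_{(\la|\ga)}$.

The boxes of $\ga$ have the same arms and legs in $\nu$ as in $\eta=(\la_-,\ga)$, so they give the same factors. Next, consider the $p$-th column of height $h\ge1$, counted from the left, in $\la$ and in $\la_-$. Let $M_j$ be the number of entries of $(\la,\ga)$ which are at least $j$ and less than $h$. For $1\le j<h$, the box of this column in row $j+1$ of $\nu$ has $a_\nu=p-1+M_j$, and the box in row $j$ of $\eta$ has $\ta_\eta=p-1+M_j$. Both give the factor $1-q^{h-j}t^{p+M_j}$. This leaves the top box in $\eta$ and the bottom box in $\nu$. The top box gives $1-t^p$, and these factors multiply to $b_\la$. The bottom box has arm at least $m-\ell(\la)$, so its factor tends to $1$.
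\end{proof}

\begin{thm}\label{T:main}
If $\phi(\mu,w)=(\la|\ga)$, then $\Phi(H_{\mu,w})=\tH_{(\la|\ga)}$.
\end{thm}
\begin{proof}
By Proposition~\ref{P:prop} and \eqref{E:tH}, we have $\Phi(H_{\mu,w})=\Theta F_{(\la|\ga)}=\beta\,\tH_{(\la|\ga)}$ for some $\beta\in\K$. Applying $\eps$ and using Lemma~\ref{L:eps-geom} and Proposition~\ref{P:eps-alg} gives $\beta=1$.
\end{proof}

\begin{example}
We have $\phi((1,1),(q))=(\varnothing|1)$ and $J_{(\varnothing|1)}=(1-t)e_1+(1-qt)y_1$. Thus
$$\tH_{(\varnothing|1)}=t\,\Theta J_{(\varnothing|1)}=e_1+(t-q)y_1,$$
which takes the value $1$ under $\eps$. Formulas \eqref{E:zk} and \eqref{E:d-} give $\zz_1\tH_{(\varnothing|1)}=q\tH_{(\varnothing|1)}$ and $\dd_-\tH_{(\varnothing|1)}=s_{(2)}+qs_{(1,1)}$, in agreement with \eqref{E:geom}.
\end{example}

\section{Some consequences}

The action of $\dd_-$ on the $\tH_{(\la|\ga)}$, a case of which is an ingredient in \cite{BWO}, now follows from the theorem. Moreover, Proposition~\ref{P:d+} identifies the geometric coefficients of $\dd_+$ with branching coefficients. The latter were computed by other means in \cite{CL}.

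\begin{cor}
Let $\phi(\mu,w)=(\la|\ga)$ with $\ga\in\Z_{\ge0}^k$. Then
$$J_{(\la|\ga)}(X+y_1\,|\,y_2,\dotsc,y_{k+1})=\sum_{(\mu^+,xw)}A_x^*\,J_{\phi(\mu^+,xw)}(X\,|\,y_1,\dotsc,y_{k+1}),$$
where the sum and the $A_x$ are as in \eqref{E:geom}. If $k\ge1$, then
$$\dd_-\tH_{(\la|\ga)}=\tH_{(\sort(\la,\ga_k+1)\,|\,\ga_1,\dotsc,\ga_{k-1})}.$$
\end{cor}
\begin{proof}
Apply Theorem~\ref{T:main} to \eqref{E:geom}. This gives the second formula at once. For the first, apply $\Theta^{-1}$ and Proposition~\ref{P:d+}. The powers of $t$ from \eqref{E:tH} cancel, since \eqref{E:move} preserves the multiset of nonzero entries of $(\la,\ga)$.
\end{proof}

\end{document}
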